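\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Eff}{\overline{\mathrm{Eff}}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Non-simplicial effective cones on the moduli of unpointed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For genus $g=4$ and $g=6$, we prove that the pseudoeffective cone of $\Mb_g$ is not simplicial, by constructing a divisor outside the cone spanned by the Petri divisor and the boundary. We further determine, for $g=4,5,6$, the projection of the pseudoeffective cone to the coefficients of $\lambda,\delta_0$ and $\delta_1$.
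\end{abstract}

\section{Introduction}

Effective divisors on the moduli space $\Mb_g$ of stable complex curves have been studied intensively since their use in \cite{HMu} and \cite{EH} to compute its Kodaira dimension in large genus. Following \cite{HMo}, most of this work concerns the slope. For $3\leq g\leq 11$ the minimal slope is attained by a Brill--Noether divisor, a Petri divisor or, in genus $10$, the divisor of curves on $K3$ surfaces, see \cite{CR}, \cite{FP} and the survey \cite{CFM}. However, the pseudoeffective cone $\Eff(\Mb_g)$ has dimension $\lfloor g/2\rfloor+2$ for $g\geq3$, and the slope accounts for only one of its faces.

The entire cone is known in two cases. For $g=2$ it is spanned by the boundary classes, and for $g=3$ Rulla \cite{Rul} proved that it is spanned by the boundary classes and the hyperelliptic divisor. In the presence of marked points the situation is known to be more complicated. Unexpected extremal rays appear on $\Mb_{0,6}$, see \cite{Ver}, and the cone is not polyhedral for $\Mb_{0,7}$, for $\Mb_{1,n}$ with $n\geq3$ and for $\Mb_{g,n}$ with $g,n\geq2$, see \cite{Bra}, \cite{CC} and \cite{Mul}. Without marked points, a more basic question remained: is $\Eff(\Mb_g)$ always simplicial, that is, spanned by the boundary and at most one other class? To our knowledge, this was not decided for any $g\geq 4$. In this article we show that the answer is negative.

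Let $\mathcal{P}_g\subset\Mb_g$ be the Petri divisor for pencils of degree $g/2+1$ when $g=4,6$, and the trigonal divisor when $g=5$. It has minimal slope and, by \cite{HMu} and \cite{EH}, its class is a positive multiple of
\begin{align*}
P_4&=17\lambda-2\delta_0-7\delta_1-9\delta_2,\\
P_5&=8\lambda-\delta_0-4\delta_1-6\delta_2,\\
P_6&=47\lambda-6\delta_0-25\delta_1-39\delta_2-44\delta_3.
\end{align*}
We write a divisor class in the two bases as
\begin{equation}\label{basis}
a\lambda-\sum_i b_i\delta_i=xP_g+\sum_i y_i\delta_i .
\end{equation}
The natural candidate for $\Eff(\Mb_g)$ is the cone where $x$ and all the $y_i$ are non-negative.

We consider two divisors defined by the relative position of the pencils of minimal degree. A general curve $C$ of genus $4$ has two pencils $\xi_1,\xi_2$ of degree $3$, and we let $D_4$ be the closure of the locus of Petri general curves for which $3\xi_2-2\xi_1$ is effective. A general curve of genus $6$ has five pencils $\xi_1,\ldots,\xi_5$ of degree $4$, and for $i\neq j$ the system $|K_C-\xi_i-\xi_j|$ consists of one divisor $Z_{ij}$ of degree $2$. We let $D_6$ be the closure of the locus of curves with exactly five such pencils for which $Z_{12}$ and $Z_{34}$ have a common point, for some ordering of the pencils.

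\begin{theorem}\label{main}
For $g=4$ and $g=6$, the cone $\Eff(\Mb_g)$ is not simplicial. The class of the divisor $D_g$ satisfies $y_2<0$, and in genus $4$ we have
\[ [D_4]=120\lambda-14\delta_0-48\delta_1-64\delta_2 .\]
\end{theorem}

Our second result shows that $\delta_2$ is the first boundary class for which the candidate cone can fail.

\begin{theorem}\label{second}
For $g=4,5,6$, every pseudoeffective class on $\Mb_g$ satisfies $x,y_0,y_1\geq0$. Hence, modulo the classes $\delta_i$ with $i\geq 2$, the cone $\Eff(\Mb_g)$ is spanned by $P_g,\delta_0$ and $\delta_1$.
\end{theorem}

The inequalities $x\geq 0$ and $y_0\geq0$ are well known. The new one is $y_1\geq0$, which gives the sharp bounds $b_1\leq\frac{7}{17}a$, $b_1\leq\frac12a$ and $b_1\leq\frac{25}{47}a$ in genus $4$, $5$ and $6$. We do not claim that $D_4$ and $D_6$ are extremal, and we leave open whether these cones are polyhedral.

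To prove these results, we realize the general curve in a linear system on a del Pezzo surface, as in the work of Fedorchuk \cite{Fed} and M\"uller \cite{Mue}. In this linear system we construct a moving test curve through a general point of $\Delta_2$, and we compare it with a general pencil. For Theorem \ref{second}, the role of the test curve is played by a class defined by means of the top Chern class of the Hodge bundle.

\section{Del Pezzo surfaces and degenerations}

We first describe the linear systems we use, and then prove two results about their singular members. We consider the following surfaces $S$ and very ample line bundles $L$:
\[
\begin{array}{c|c|c|c|c|c}
g & S & L & L^2 & e=-K_S\cdot L & N\\ \hline
4 & \PP^1\times\PP^1 & \mathcal{O}(3,3) & 18 & 12 & 34\\
5 & \text{general quartic del Pezzo surface} & -2K_S & 16 & 8 & 40\\
6 & \text{quintic del Pezzo surface} & -2K_S & 20 & 10 & 47
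\end{array}
\]
We set $V=H^0(S,L)$, so that $|L|=\PP(V)$ has dimension $e+g-1$. The singular members form an irreducible hypersurface of degree $N=c_2(S)+L^2+4(g-1)$, whose equation we denote by $\mathrm{Disc}$.

If $C_1+C_2\in|L|$ with $C_1,C_2$ effective and non-zero, then $L\cdot C_j\geq2$ and the Hodge index theorem gives
\begin{equation}\label{connected}
C_1\cdot C_2\geq \frac{(L\cdot C_1)(L\cdot C_2)}{L^2}>1 .
\end{equation}
Thus a member whose only singularity is one node is irreducible. It follows that the complement of the open set $U\subset|L|$ of integral curves that are smooth or one-nodal has codimension at least $2$.

The moduli map $\mu\colon U\to\Mb_g$ is dominant. For $g=4,6$ more is true: the quotient stack of the locus of smooth members by $\mathrm{Aut}(S)$ is open in $\mathcal{M}_g$, and the nodal members dominate $\Delta_0$, see \cite{Fed} and \cite{Mue}. For $g=5$, a general canonical curve is the base locus of a net of quadrics whose discriminant is a general plane quintic. The quartic del Pezzo surfaces containing it correspond to the line sections of this quintic. These sections dominate the moduli space of five points on $\PP^1$, see \cite{CL}, so the curve lies on a surface isomorphic to $S$.

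\subsection{A degeneration to $\Delta_2$}

It is shown in \cite{Fed} and \cite{Mue} that $\Delta_2$ corresponds to members of $|L|$ with a separating $A_5$ singularity. We need an explicit form of this correspondence, which we obtain by a weighted blow-up as in \cite{Has}.

\begin{proposition}\label{arc}
Let $g=4$ or $6$, and let $[X]\in\Delta_2$ be general. There is a line $\ell\subset S$ (a ruling if $g=4$) and a polynomial $F(t)\in V[t]$ of degree at most $6$ such that, for every $G\in V$, the family $F_G(t)=F(t)+t^7G$ has the following properties:
\begin{enumerate}
\item the restriction of $F_G(t)$ to $\ell$ is divisible by $t^4$;
\item $\mathrm{Disc}(F_G(t))$ vanishes to order $30$ at $t=0$;
\item the stable limit at $t=0$ is $X$, and the family meets $\delta_2$ there with multiplicity $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $X=C'\cup_{p\sim q}Y$, where $Y$ has genus $2$. We first embed $C'$ in $S$ so that $C'+\ell\in|L|$ and $C'\cdot\ell=3p$ for some line $\ell$.

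For $g=4$, the pencils $|K_{C'}|$ and $|3p|$ have coprime degrees. They map $C'$ birationally onto a curve of arithmetic genus $2$ in $\PP^1\times\PP^1$, hence they embed it. We take $\ell$ to be the ruling cutting out $3p$.

For $g=6$, we embed $C'$ canonically in a smooth quadric. The osculating plane at $p$ cuts the quadric in a smooth conic, and $C'$ in $3p+p_1+p_2+p_3$ with $p,p_1,p_2,p_3$ distinct. Indeed, these conditions are open on $\mathcal{M}_{4,1}$, and by Bertini's theorem any such divisor on a smooth conic is cut out by a smooth $(3,3)$ curve. The blow-up of the quadric at $p_1,p_2,p_3$ is $S$, and we take $\ell$ to be the strict transform of the conic.

Let $F_0\in V$ be an equation of $C'+\ell$. We choose analytic coordinates $u,v$ at $p$ and a trivialization of $L$ such that $\ell=\{v=0\}$ and $F_0=v(v+u^3)$. We give $u,v,t$ the weights $1,3,1$.

For $k=1,2$ the divisor $L-K_S-k\ell$ is ample, so $H^1(S,L-k\ell)=0$. Therefore $|L|$ and $|L-\ell|$ cut out complete linear series on $\ell$, of degree at least $2$. It follows that there are sections $G_2,\ldots,G_6\in V$ with initial forms
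\[ uv,\quad v,\quad u^2,\quad u,\quad 1 \]
respectively, such that $G_2$ and $G_3$ vanish on $\ell$. For constants $c_2,\ldots,c_6$ we set
\[ F(t)=F_0+\sum_{j=2}^6c_jt^jG_j .\]
The first property is now clear. The initial form of $F_G$ is
\[ f=v(v+u^3+c_2ut^2+c_3t^3)+c_4u^2t^4+c_5ut^5+c_6t^6 .\]
The curve $\{f=0\}\subset\PP(1,3,1)$ is the double cover of $\PP^1$ branched along the roots of
\[ (u^3+c_2u+c_3)^2-4(c_4u^2+c_5u+c_6), \]
which is an arbitrary monic sextic without a term in $u^5$. Since $q$ is not a Weierstrass point, we can choose the $c_j$ so that this curve, marked at $[1:-1:0]$, is $(Y,q)$.

We blow up the point $(p,0)$ of the total space with weights $(1,3,1)$. The exceptional curve is $Y$, and it avoids the singular point of $\PP(1,3,1)$. In the chart $v=u^3v_1$, $t=ut_1$, the strict transform has equation $f(1,v_1,t_1)+O(u)=0$. At the two points where $u=t_1=0$, the functions $u,t_1$ are local coordinates on it. Thus the new total space is smooth, and its central fibre is the nodal chain $C'\cup Y\cup\ell$, with $C'$ attached at $[1:-1:0]$. Contracting $\ell$, we obtain the third property.

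Finally, the variety of pairs consisting of a member of $|L|$ and a singular point of it maps birationally onto the discriminant, and this map is finite over a neighbourhood of $[F_0]$. By the projection formula, the order of $\mathrm{Disc}(F_G(t))$ is the intersection multiplicity of $F_G,\partial_uF_G,\partial_vF_G$ at $(p,0)$. Their initial forms $f,\partial_uf,\partial_vf$ have weights $6,5,3$. They vanish simultaneously only at the origin, because $Y$ is smooth and $v(v+u^3)$ has an isolated singularity. The multiplicity is therefore $\frac{6\cdot5\cdot3}{1\cdot3\cdot1}=30$.
\end{proof}

\subsection{Families with limits of compact type}

We recall a standard fact, see \cite{AC} and \cite{DS}. Consider an irreducible family of integral curves on $S$ of geometric genus $h$. Let $C$ be a general member, $\nu\colon\widetilde{C}\to S$ its normalization, $R$ the ramification divisor of $\nu$ and $\mathcal{N}=\omega_{\widetilde{C}}\otimes\nu^*\omega_S^{-1}$. Then the tangent space of the family at $C$, seen inside $H^0(C,\mathcal{O}_C(C))$, is identified after division by the conductor with a subspace of $H^0(\widetilde{C},\mathcal{N}(-R))$. As $-K_S$ is ample, the dimension of the family is at most
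\begin{equation}\label{severi}
h^0(\widetilde{C},\mathcal{N})=-K_S\cdot C+h-1 .
\end{equation}
The next result is in the spirit of the codimension one analysis of Severi varieties in \cite{DH}.

\begin{proposition}\label{cusp}
Let $g\in\{4,5,6\}$ and let $Q\subset|L|$ be an irreducible subvariety with general member $C$. Denote by $h$ the sum of the geometric genera of the components of $C_{\mathrm{red}}$. Assume that $\dim Q\geq e+h-2$ and that $C$ has a smoothing in $|L|$ whose stable limit is of compact type. Then $C$ is integral, and it is either smooth or has an ordinary cusp as its only singularity.
\end{proposition}

\begin{proof}
Let $k$ be the number of components of $C_{\mathrm{red}}$. Applying (\ref{severi}) to each of them we get $\dim Q\leq -K_S\cdot C_{\mathrm{red}}+h-k$, hence
\[ -K_S\cdot(C-C_{\mathrm{red}})+k\leq2 .\]
If $C$ is not reduced, this forces $k=1$. But then the first term is at least $e/2\geq4$, a contradiction. So $C$ is reduced and $k\leq2$.

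The total space of the smoothing is then normal. After a base change it is dominated by a semistable model, whose central fibre has a tree as dual graph and maps to $C$ with connected fibres. Consequently, every component of $C$ is unibranch at all of its points, and two components meet in at most one point. We distinguish two cases.

\textbf{Case I:} $C=C_1+C_2$. All the inequalities above are equalities, so $C_1$ and $C_2$ vary independently in families attaining the bound (\ref{severi}). We may assume that $-K_S\cdot C_1\geq4$. Then the bundle $\mathcal{N}$ on $\widetilde{C}_1$ is globally generated, so $R=0$ and the map from the family of normalizations to $S$ is a submersion along $\widetilde{C}_1$. By generic smoothness, the pullback of $C_2$ to $\widetilde{C}_1$ is reduced. By (\ref{connected}) it consists of at least two points, contradicting the previous paragraph.

\textbf{Case II:} $C$ is integral. The tangent space $T$ of $Q$ has codimension at most $1$ in $H^0(\mathcal{N})$ and is contained in $H^0(\mathcal{N}(-R))$. Since $\deg\mathcal{N}\geq2h+6$, we get $\deg R\leq1$. If $R=0$, then $C$ is smooth, being unibranch. Otherwise $R$ is a point $z$, we have $T=H^0(\mathcal{N}(-z))$, and the only singularity of $C$ has the form $v^2=u^{2j+1}$.

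As $C$ is general in $Q$, the type of this singularity is constant nearby, so the elements of $T$ lie locally in the Jacobian ideal $(v,u^{2j})$. On the normalization, $u$ and $v$ vanish to orders $2$ and $2j+1$, and the conductor has order $2j$. If $j\geq2$, no element of the ideal vanishes to order exactly $2j+2$. Then no section in $H^0(\mathcal{N}(-z))\subset H^0(\mathcal{N})$ vanishes to order exactly $2$ at $z$, which is impossible by Riemann--Roch. Hence $j=1$.
\end{proof}

\section{Test curves}

We now introduce our test curves and compute their intersection with the classes appearing in (\ref{basis}). All intersection numbers are taken on the moduli stack.

\subsection{Test curves in the boundary}\label{boundary}

Glueing a fixed point of a general curve of genus $g-1$ to a moving point, we obtain curves that sweep out $\Delta_0$ and have intersection $2-2g$ with $\delta_0$. For $1\leq i\leq g/2$, moving the attaching point on the component of genus $g-i$ gives curves that sweep out $\Delta_i$ and have intersection $2-2(g-i)$ with $\delta_i$, see \cite{Mod}. A prime divisor swept out by curves intersecting it negatively spans an extremal ray of the pseudoeffective cone, see Lemma 4.1 in \cite{CC}. Hence every $\delta_i$ spans an extremal ray of $\Eff(\Mb_g)$.

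\subsection{Test curve $A$}

Let $A$ be a general pencil in $|L|$. It is contained in $U$, and we have
\[ A\cdot\lambda=g,\quad A\cdot\delta_0=N,\quad A\cdot\delta_i=0 \ \text{ for } i\geq1,\quad A\cdot P_g=0 .\]
Since $\mu$ is dominant, $A$ intersects every pseudoeffective class non-negatively. Moreover, a non-zero effective divisor on $U$ meets a general pencil, so the last equality implies
\begin{equation}\label{disjoint}
\mu(U)\cap\mathcal{P}_g=\emptyset .
\end{equation}

\subsection{Test curve $B$}

Let $g=4$ or $6$. We take the family $F_G(t)$ of Proposition \ref{arc}, with $[X]\in\Delta_2$ and $G\in V$ general. It defines a map $\PP^1\to|L|$ of degree $7$. For any fixed $t\neq0$, including $t=\infty$, its value runs through $|L|$ as $G$ varies. Since the complement of $U$ has codimension at least $2$, all members with $t\neq0$ lie in $U$. We denote by $B$ the resulting family of stable curves.

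By (\ref{disjoint}) and the generality of $X$, the curve $B$ is disjoint from $\mathcal{P}_g$. Together with Proposition \ref{arc}, this gives
\[ B\cdot\delta_0=7N-30,\quad B\cdot\delta_2=1,\quad B\cdot\delta_i=0\ \text{ for } i\neq0,2,\quad B\cdot P_g=0, \]
and hence $B\cdot\lambda=7g-3$. As $B$ passes through a general point of $\Mb_g$, it intersects every pseudoeffective class non-negatively.

\subsection{Test class $\Gamma$}

Products of nef divisor classes were used in place of moving curves in \cite{Pan}. We also include as a factor the top Chern class $\lambda_g$ of the Hodge bundle, of which we use two standard properties. First, $\lambda_g$ vanishes on $\Delta_0$, see \cite{FaP}. Second, the Hodge bundle is nef, see \cite{Fuj}. By Theorem 8.2.1 in \cite{Laz}, this implies:
\begin{quote}
$(*)$ A product of $\lambda_g$ with nef divisor classes has non-negative degree on every effective cycle of the corresponding dimension.
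\end{quote}

Let $g\in\{4,5,6\}$. We choose a smooth projective variety $W$, a generically finite surjection $\rho\colon W\to|L|$ and a morphism $\pi\colon W\to\Mb_g$ to the moduli stack extending $\mu\circ\rho$. We set $H=\rho^*\mathcal{O}(1)$. As $\dim W=e+g-1$, we can define for a divisor class $D$ on $\Mb_g$ the number
\[ \Gamma\cdot D=\int_W\pi^*D\cdot\lambda_g\cdot H^{e-2} .\]
Since $\pi$ is surjective, $(*)$ implies that $\Gamma\cdot D\geq0$ when $D$ is pseudoeffective.

\begin{proposition}\label{gamma}
We have $\Gamma\cdot P_g=0$, $\Gamma\cdot\delta_i=0$ for $i\neq1$, and $\Gamma\cdot\delta_1>0$.
\end{proposition}

\begin{proof}
Let $E\subset W$ be a prime divisor mapping into $\mathcal{P}_g$ or into some $\Delta_i$ with $i\neq1$, and assume by contradiction that $E\cdot\lambda_g\cdot H^{e-2}\neq0$. Then $E$ does not map into $\Delta_0$, so the general stable curve $X$ over $E$ is of compact type. Let $Q=\rho(E)$, and let $C$ and $h$ be as in Proposition \ref{cusp}.

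We claim that $\dim Q\geq e+h-2$. We apply semistable reduction over the local ring of $W$ at the generic point of $E$, choosing a model that maps to the family of curves on $S$. Every component of $C_{\mathrm{red}}$ is dominated by a component of the special fibre. Hence the product $J$ of the Jacobians of the normalized components of $C_{\mathrm{red}}$ is an isogeny factor of $\mathrm{Jac}(X)$, over a finite extension of $\mathbb{C}(E)$.

Choose a smooth projective generically finite cover $Q'\to Q$ over which $J$ is defined and extends to a semiabelian scheme. Choose a similar cover $E'\to E$ which maps to $Q'$ and over which we have homomorphisms $J\to\mathrm{Jac}(X)\to J$ composing to multiplication by a positive integer. Homomorphisms of semiabelian schemes over a normal base extend from the generic fibre, see Proposition I.2.7 in \cite{FC}. Thus the Hodge bundle on $E'$ has as a direct summand the pullback of a bundle $\mathbb{F}$ of rank $h$ on $Q'$. The class $\lambda_g\cdot H^{e-2}$ on $E'$ is then divisible by the pullback of $c_h(\mathbb{F})\cdot H^{e-2}$. This class of codimension $h+e-2$ on $Q'$ must be non-zero, which proves the claim.

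By Proposition \ref{cusp}, the curve $C$ is smooth or has a single ordinary cusp. In the first case $X=C$, contradicting (\ref{disjoint}). In the second case $X$ is the normalization of $C$ with a smooth elliptic tail attached, so $[X]$ lies in no $\Delta_i$ with $i\neq 1$ and must lie in $\mathcal{P}_g$. Consider the morphism from $\Mb_g$ to the smooth stack of pseudostable curves, which replaces elliptic tails by cusps and is an isomorphism outside $\Delta_1$, see \cite{HH}. The image of $\mathcal{P}_g$ is a Cartier divisor containing $[C]$. Its preimage in the locus of pseudostable members of $|L|$ is therefore non-empty of codimension at most $1$, and so it meets $U$. This again contradicts (\ref{disjoint}), and the vanishing statements follow.

It remains to prove that $\Gamma\cdot\Theta>0$ for an ample class $\Theta$ on $\Mb_g$. The class $\lambda_g$ has positive degree on the $g$-dimensional family obtained by attaching $g$ varying elliptic tails to a fixed pointed rational curve. The class $\Theta^{2g-3}$ is the sum of a positive multiple of this family and an effective cycle, so $\lambda_g\cdot\Theta^{2g-3}>0$ by $(*)$.

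Let $\Theta'$ be an ample class on $W$ with $\Theta'-\pi^*\Theta$ nef. As $H$ is big, $H-\epsilon\Theta'$ is $\mathbb{Q}$-effective for some rational $\epsilon>0$. Using $(*)$ to replace one factor at a time, we obtain
\[ \Gamma\cdot\Theta\geq\epsilon^{e-2}\int_W\pi^*\Theta\cdot\lambda_g\cdot\Theta'^{\,e-2}\geq\epsilon^{e-2}\int_W\pi^*(\lambda_g\cdot\Theta^{2g-3})\cdot\Theta'^{\,e-2g+2} .\]
The last number is positive, because $e-2g+2$ is the dimension of the general fibre of $\pi$.
\end{proof}

\section{Intersection numbers}

We now express $D_4$ and $D_6$ by polynomials on $V$, intersect them with the test curves $A$ and $B$, and deduce our theorems.

For $g=4$, a form of bidegree $(3,3)$ is given by a $4\times4$ matrix of coefficients, and we let $I$ be its determinant. For a smooth member $C$, consider the exact sequence
\[ 0\to\mathcal{O}_S(-5,0)\to\mathcal{O}_S(-2,3)\to\mathcal{O}_C(3\xi_2-2\xi_1)\to0 .\]
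It identifies $H^0(C,3\xi_2-2\xi_1)$ with the kernel of $H^1(\mathcal{O}_S(-5,0))\to H^1(\mathcal{O}_S(-2,3))$. By the K\"unneth formula and Serre duality, this map is given by the matrix of coefficients. Hence $[C]\in D_4$ if and only if $I$ vanishes at $C$.

For $g=6$, the pencils $\xi_i$ are cut out by the five conic bundles on $S$, and the divisors $Z_{ij}$ by the ten lines. Two lines meet exactly when the corresponding pairs of indices are disjoint. There are $15$ intersection points, three on each line, and $\mathrm{Aut}(S)$ permutes them transitively. We let $I$ be the product of the $15$ linear forms on $V$ given by evaluation at these points. Again, a smooth member lies in $D_6$ if and only if $I$ vanishes on it.

In both cases $\mathrm{div}(I)$ is a single $\mathrm{Aut}(S)$-orbit of prime divisors, different from the discriminant. From the description of $\mu$ in Section 2, it follows that $D_g$ is a prime divisor and that $\mu^*D_g=\mathrm{div}(I)$ on $U$. We denote by $d$ the degree of $I$, so $d=4$ for $g=4$ and $d=15$ for $g=6$.

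\subsection{Intersection with the test curves $A$ and $B$}

\begin{proposition}\label{numbers}
We have $A\cdot D_g=d$ and $B\cdot D_g=7d-w$, where $w=4$ for $g=4$ and $w\geq12$ for $g=6$.
\end{proposition}

\begin{proof}
The first equality holds because $A$ is contained in $U$. The fibre of $B$ over $t=0$ is a general point of $\Delta_2$, so it does not lie on $D_g$. Since all other fibres lie in $U$, we get $B\cdot D_g=7d-w$, where $w$ is the order of $I(F_G(t))$ at $t=0$.

For $g=6$, three of the factors of $I$ are evaluations at points of $\ell$. Each is divisible by $t^4$ by Proposition \ref{arc}, hence $w\geq12$.

For $g=4$, we take affine coordinates $r,s$ on the two factors of $S$ such that $p=(0,0)$ and $\ell=\{s=0\}$. Up to a scalar we have
\[ F_0=s\bigl(r^3+s\,\phi(r)+s^2\psi(r)\bigr), \]
where $\phi,\psi$ have degree at most $3$. The pairs $(\phi,\psi)$ form an irreducible family dominating $\mathcal{M}_{2,1}$, so we may take them and the constants $c_j$ to be general. The row of the matrix of $F_G(t)$ corresponding to $s^0$ is its restriction to $\ell$, which is
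\[ c_4t^4(\alpha r^2+\beta r^3)+O(t^5),\quad\text{with }\alpha\neq0 .\]
Modulo $t$, the other rows are $r^3,\phi$ and $\psi$. Therefore
\[ I(F_G(t))=\pm c_4\alpha\bigl(\phi(0)\psi'(0)-\phi'(0)\psi(0)\bigr)t^4+O(t^5), \]
and $w=4$.
\end{proof}

\subsection{Conclusions (Proof of Theorem \ref{main})}

We write the class of $D_g$ as in (\ref{basis}). Proposition \ref{numbers} gives the equations
\[ Ny_0=d,\qquad (7N-30)y_0+y_2=7d-w, \]
hence $y_2=30d/N-w$. We obtain
\[ y_2=\frac{120}{34}-4=-\frac{8}{17}\ \text{ for } g=4,\qquad y_2\leq\frac{450}{47}-12=-\frac{114}{47}\ \text{ for } g=6 .\]

Assume that $\Eff(\Mb_g)$ is simplicial. By Section \ref{boundary}, it is then spanned by the $\delta_i$ and one further class $Z$. After rescaling $Z$, we have $P_g=Z+\sum_i q_i\delta_i$ with all $q_i\geq0$. Intersecting with $B$ we get
\[ 0=B\cdot Z+(7N-30)q_0+q_2 .\]
All the terms are non-negative, so $q_2=0$. Thus $Z$ has $y_2=0$, and every pseudoeffective class has $y_2\geq0$. This contradicts the computation for $D_g$, so the cone is not simplicial.

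To find the remaining coefficients of $D_4$, we use two families from Section 3 of \cite{Fed}. The first is a pencil $T_1$ of elliptic tails attached to a general pointed curve of genus $3$, and the second is a family $T_3$ of curves on the quadric cone. Their intersection numbers with $(\lambda,\delta_0,\delta_1,\delta_2)$ are $(1,12,-1,0)$ and $(7,60,0,0)$. Fedorchuk proves that the birational map from $\Mb_4$ to the GIT quotient of $|L|$ is regular along both families, and contracts $T_1$ to a general cuspidal curve and $T_3$ to the triple conic.

The matrix of the triple conic $(r-s)^3$ is antidiagonal with non-zero entries, so $I$ does not vanish there. The members of $|L|$ with a singularity worse than a node form an irreducible variety containing the triple conic, so $I$ does not vanish at a general cuspidal curve either. Hence $T_1\cdot D_4=T_3\cdot D_4=0$. As $T_1\cdot P_4=0$ and $T_3\cdot P_4=-1$, this means that $y_1=12y_0$ and $x=60y_0$. We conclude that
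\[ [D_4]=\frac{1}{17}\bigl(120P_4+2\delta_0+24\delta_1-8\delta_2\bigr)=120\lambda-14\delta_0-48\delta_1-64\delta_2 .\]
\hfill$\square$

\begin{remark}
For $g=4,6$, some extremal ray of $\Eff(\Mb_g)$ has $y_2<0$. Intersecting with $B$, we see that any such ray has $y_0>0$. These cones therefore have an extremal ray that is not spanned by a boundary class and does not have minimal slope.
\end{remark}

\subsection{The first three coefficients (Proof of Theorem \ref{second})}

Let $g\in\{4,5,6\}$ and let $D$ be a pseudoeffective class, written as in (\ref{basis}). The boundary of $\mathcal{M}_g$ in its Satake compactification has codimension at least $2$, so a general complete intersection curve there is contained in $\mathcal{M}_g$. It has positive intersection with $\lambda$ and non-negative intersection with $D$, which gives $x\geq0$. Next, $A\cdot D=Ny_0$ gives $y_0\geq0$. Finally, Proposition \ref{gamma} gives
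\[ 0\leq\Gamma\cdot D=y_1\,(\Gamma\cdot\delta_1), \]
hence $y_1\geq0$. Since $P_g,\delta_0$ and $\delta_1$ are effective, the theorem follows. \hfill$\square$

\end{document}
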